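# A short proof of the Gruber–Jirak concentration inequality for time-varying autoregression with positive innovations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber and Jirak proved a concentration inequality for a local polynomial estimator of the coefficient function of a time-varying AR(1) process with positive innovations. Their proof combines a blocking argument for extremes of dependent sequences with an error decomposition quoted from earlier work. We give a self-contained proof from two lemmas of a few lines each. It needs no moment condition, no smoothness of the innovation law and no stability condition, and it covers a larger range of deviations. We also give a short proof of the matching minimax lower bound.

## 1. Setting and results

### The model and the estimator

Let $\varepsilon_1,\varepsilon_2,\dots$ be i.i.d. random variables in $(0,\infty)$ with distribution function $F$. Let $X_0>0$ be any random variable, and let

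$$X_k=f(k/N)\,X_{k-1}+\varepsilon_k,\qquad k=1,\dots,N .$$

Fix $\beta,L>0$, and let $\ell$ be the largest integer less than $\beta$. Let $\mathcal H_+$ be the class of $\ell$ times differentiable functions $f:[0,1]\to[0,\infty)$ with

$$|f^{(\ell)}(y)-f^{(\ell)}(z)|\le L|y-z|^{\beta-\ell}\qquad\text{for all }y,z\in[0,1].$$

Dividing the recursion by $X_{k-1}$ gives a regression model with positive, dependent errors:

$$Y_k:=\frac{X_k}{X_{k-1}}=f(k/N)+\xi_k,\qquad \xi_k:=\frac{\varepsilon_k}{X_{k-1}} .$$

For $x\in[0,1]$ and $h>0$, let

$$W=\{k\in\{1,\dots,N\}:|k/N-x|\le h\},\qquad n=|W|,$$

and assume $n\ge1$. (If $X_0$ is not observed, omit the index $k=1$ from the design. The proof of Theorem 1 is unchanged.)

Fix any integer $d\ge\ell$; this includes the degree used in [4]. Let $\mathcal P_d$ be the space of real polynomials of degree at most $d$, and let $\hat p\in\mathcal P_d$ be any solution of the linear program

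$$\text{maximise }\sum_{k\in W}p(k/N)\quad\text{subject to}\quad p(k/N)\le Y_k\ \text{ for all }k\in W .$$

A solution exists, because $p=0$ is feasible and the objective is at most $\sum_{k\in W}Y_k$. The estimator is $\hat f_h(x)=\hat p(x)$.

### Previous results

Gruber and Jirak [4] make the following assumptions, for some $a,c,\delta>0$:

1. $f\in\mathcal H_+$ and $f\le\rho$ for a fixed $\rho<1$;
2. $F(y)=cy^a+O(y^{a+\delta})$ as $y\downarrow0$;
3. $F$ is Hölder continuous;
4. $\mathbb E\,\varepsilon_1^{\max(1,\,2a+\delta)}<\infty$.

Their main result [4, Theorem 2.1] gives constants $c_1,c_2,c_3,\nu>0$ such that, uniformly in $f$ and $h$,

$$\mathbb P_f\Big(|\hat f_h(x)-f(x)|\ge c_1h^\beta+c_2n^{-1/a}v\Big)\le c_3e^{-v^a}\tag{1}$$

for $0\le v\le n^\nu$. We know of no proof other than theirs, which has two parts.

The deterministic part is quoted from Jirak, Meister and Reiß [6, Theorem 3.1]. It bounds the error by a bias term plus a multiple of the largest of finitely many minima of the $\xi_k$ over bins. Its original proof uses the fundamental theorem of algebra. Drees, Neumeyer and Selk [3] treat a variant of the estimator, and Selk, Tillier and Marigliano [8] give a second proof that extends to several dimensions.

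The stochastic part [4, Theorem 3.6] bounds these minima for $v=o(n^{1/(1+a)})$. It rests on seven auxiliary statements: Propositions 3.1 and 3.5, and Lemmas 3.2–3.4, 5.1 and 5.2. These expand the law of $\xi_k$ near zero, truncate the moving-average representation of $X_k$, and verify quantitative forms of Leadbetter's conditions $D$ and $D'$ [7].

### What is new

For $u>0$ put

$$R(u)=\mathbb P(\varepsilon_2\ge u\,\varepsilon_1).$$

**Theorem 1.** *There is an integer $J$, depending only on $d$, such that the following statements hold for all $f\in\mathcal H_+$, $N\ge1$, $x\in[0,1]$ and $h>0$.*

**(a)** *For every law of positive innovations and every $u>0$, with the convention $0^0=1$,*

$$\mathbb P_f\Big(|\hat f_h(x)-f(x)|\ge(2J+1)Lh^\beta+Ju\Big)\le J\,R(u)^{\lfloor n/(2J)\rfloor}.\tag{2}$$

**(b)** *Suppose that, for some $a>0$,*

$$\liminf_{y\downarrow0}F(y)/y^a>0.\tag{3}$$

*Then (1) holds for all $0\le v\le n^{1/a}$, with $c_1=(2J+1)L$, $c_3=Je^{2J}$, and $c_2$ depending only on $d$, $a$ and $F$.*

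Assumption 2 implies (3), so part (b) contains [4, Theorem 2.1], with $\nu=1/a$ and including the endpoints $x=0,1$. Assumptions 3 and 4 and the condition $f\le\rho<1$ are not needed.

The main contribution is the proof, given in full in Section 2. Leadbetter's conditions are designed to identify the limit law of an extreme, whereas (1) asks only for an upper bound. For an upper bound we may discard all of $X_{k-1}$ except its last innovation, and this leaves independent events. We also prove the deterministic step directly, using only the equivalence of norms on $\mathcal P_d$.

**Credit.** Comparing $\hat p$ with a shifted Taylor polynomial and working with a fixed number of bins follows the approach of [6]. For constant $f$, the estimator $\min_kY_k$ was studied by Bell and Smith [1], Davis and McCormick [2], and Ing and Yang [5]. We claim no novelty for the inequality $X_{k-1}\ge\varepsilon_{k-1}$ itself. To our recollection it is used, with disjoint pairs of indices, in consistency proofs for that estimator. In [4] it serves to bound a constant in Proposition 3.1.

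## 2. Proof of Theorem 1

### Two lemmas

**Lemma 2.** *If $B\subseteq\{1,\dots,N\}$ contains $2m$ consecutive integers, then*

$$\mathbb P_f(\xi_k\ge u\text{ for all }k\in B)\le R(u)^m .$$

*Proof.* Split these integers into $m$ disjoint pairs $(k-1,k)$. Since $f\ge0$ and the process is positive, $X_{k-1}\ge\varepsilon_{k-1}$. Hence $\xi_k\ge u$ implies $\varepsilon_k\ge u\,\varepsilon_{k-1}$. These last $m$ events involve disjoint pairs of innovations, so they are independent, and each has probability $R(u)$. ∎

For $q\in\mathcal P_d$ write $\|q\|=\max_{[-1,2]}|q|$. All norms on the finite-dimensional space $\mathcal P_d$ are equivalent, so there is a positive integer $J=J(d)$ with

$$\|q\|+\|q'\|\le\frac J4\int_0^1|q|\qquad\text{for all }q\in\mathcal P_d.\tag{4}$$

This is the $J$ of Theorem 1. Let $I_j=\big(\tfrac{j-1}{J},\tfrac jJ\big]$ for $j=1,\dots,J$.

**Lemma 3.** *Let $n\ge J$, and let $q\in\mathcal P_d$ satisfy $\sum_{i=1}^nq(i/n)\ge0$. Then $q\ge\|q\|/J$ throughout one of the intervals $I_j$.*

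*Proof.* We may assume $q\ne0$, so that $S:=\int_0^1|q|>0$. Suppose that every $I_j$ contains a point where $q<\|q\|/J$. By the mean value theorem and (4),

$$q\le\frac{\|q\|+\|q'\|}{J}\le\frac S4\qquad\text{on }(0,1].$$

Comparing the integral with its nonnegative Riemann sum gives $\int_0^1q\ge-\|q'\|/n\ge-S/4$. Therefore

$$S=2\int_0^1\max(q,0)-\int_0^1q\le\frac S2+\frac S4,$$

a contradiction. ∎

### Proof of (a)

If $n<2J$, the right side of (2) is $J\ge1$. So assume $n\ge2J$.

Write $W=\{k_0+1,\dots,k_0+n\}$ and $y(t)=(k_0+nt)/N$. The design points in the window are then $y(i/n)$, $i=1,\dots,n$. The design point nearest to $x$ is among them and lies within $2/N$ of $x$. Thus $x=y(t_0)$ for some $t_0\in[-1,2]$.

Put $b=Lh^\beta$, and let $T$ be the Taylor polynomial of $f$ at $x$ of degree $\ell$. By Taylor's theorem, $|f(k/N)-T(k/N)|\le b$ for $k\in W$. So the polynomial $p_0=T-b$ satisfies

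$$f(k/N)-2b\le p_0(k/N)\le f(k/N)\le Y_k\qquad(k\in W).$$

In particular, $p_0$ is feasible. Define $q\in\mathcal P_d$ by $q(t)=(\hat p-p_0)(y(t))$. Then

$$\sum_{i=1}^nq(i/n)\ge0,\qquad q(i/n)\le2b+\xi_{k_0+i},\qquad|\hat f_h(x)-f(x)|\le\|q\|+b .$$

The first inequality holds because $\hat p$ is optimal, the second because $\hat p$ is feasible, and the third because $\hat f_h(x)-f(x)=q(t_0)-b$.

Now suppose that $|\hat f_h(x)-f(x)|\ge(2J+1)b+Ju$. The third inequality gives $\|q\|/J\ge2b+u$. By the first inequality and Lemma 3, $q\ge2b+u$ throughout some $I_j$. By the second inequality, $\xi_k\ge u$ for every $k$ in

$$B_j=\{k_0+i: i\in\mathbb Z,\ i/n\in I_j\}.$$

The sets $B_1,\dots,B_J$ are deterministic, and each contains at least $\lfloor n/J\rfloor\ge2\lfloor n/(2J)\rfloor$ consecutive integers. Lemma 2 and a union bound over $j$ give (2). ∎

### Proof of (b)

By (3), there are $c,s>0$ such that $F(y)\ge cy^a$ on $(0,s]$ and $\mathbb P(\varepsilon_1>s)\ge\frac12$. Put $\kappa=cs^a/2$. For $0<u\le1$,

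$$R(u)\le1-\mathbb P(\varepsilon_1>s,\ \varepsilon_2\le su)\le1-\kappa u^a\le e^{-\kappa u^a}.\tag{5}$$

It remains to adjust constants. The function $R$ is nonincreasing and tends to $0$ at infinity. Choose $U\ge1$ with $R(U)\le e^{-2J}$, and put $C=U(2J/\kappa)^{1/a}$. Then

$$R(Cw)\le e^{-2Jw^a}\qquad\text{for }0<w\le1 .$$

Indeed, if $Cw\ge U$, this follows from the choice of $U$. Otherwise it follows from $R(Cw)\le R(Cw/U)$ and (5).

For $0<v\le n^{1/a}$, apply (2) with $u=Cw$ and $w=n^{-1/a}v$. Since $2J\lfloor n/(2J)\rfloor\ge n-2J$, its right side is at most

$$Je^{-(n-2J)w^a}\le Je^{2J}e^{-v^a}.$$

This is (1) with $c_2=JC$. The case $v=0$ holds because $c_3\ge1$. ∎

This completes the proof of the main theorem. The remaining sections recover other results of [4].

## 3. Consequences

Assume (3) throughout this section.

**The inequality for extremes.** Let $B\subseteq\{1,\dots,N\}$ be a set of consecutive integers. For $0<v\le n^{1/a}$, Lemma 2 and (5) give

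$$\mathbb P_f\Big(\min_{k\in B}\xi_k\ge n^{-1/a}v\Big)\le\exp\Big(-\kappa\,\frac{\lfloor|B|/2\rfloor}{n}\,v^a\Big).$$

A union bound over a fixed number of bins, each of size of order $n$, yields [4, Theorem 3.6] on this larger range of $v$.

**The rate.** Take

$$h=N^{-1/(a\beta+1)},\qquad r=h^\beta=N^{-\beta/(a\beta+1)}.\tag{6}$$

Then $n$ is of order $Nh=r^{-a}$, so (1) gives $|\hat f_h(x)-f(x)|=O_{\mathbb P}(r)$. This is [4, Corollary 2.2].

**Moments.** Keep the bandwidth (6) and suppose $f\le1$. Let $\tau\ge1$ grow at most polynomially in $n$. As in [4], replace $\hat f_h(x)$ by $\tau$ whenever $|\hat f_h(x)|>\tau$. The absolute error $D$ of the resulting estimator satisfies

$$D\le\min\big(|\hat f_h(x)-f(x)|,\,2\tau\big).$$

Integrate (1) over $0\le v\le n^{1/a}$, and use $D\le2\tau$ on the remaining event, whose probability is at most $c_3e^{-n}$. For every $\gamma\ge1$ this gives

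$$\mathbb E_fD^\gamma\le C_\gamma\,(h^\beta+n^{-1/a})^\gamma+c_3(2\tau)^\gamma e^{-n}=O(r^\gamma).$$

This is [4, Corollary 2.3]. We do not revisit the application to prediction [4, Theorem 2.5].

## 4. The matching lower bound

The lower bound [4, Theorem 2.4] asserts that, for $a<2$, some admissible innovation law makes the rate $r$ unimprovable. It is proved there with Gamma innovations, by expanding a truncated log-likelihood ratio. We choose bounded innovations instead. Le Cam's two-point method with the Hellinger affinity (see [9, Chapter 2]) then applies one time step at a time.

As in [4], the process now starts from $X_0=\sum_{i\ge0}f(0)^i\varepsilon_{-i}$, where $(\varepsilon_k)_{k\in\mathbb Z}$ is i.i.d.

**Theorem 4** (Gruber and Jirak)**.** *Let $0<a<2$ and $0<\rho<1$, and let $h,r$ be as in (6). There is a law $F$ satisfying Assumptions 2–4 such that, for every $x\in[0,1]$,*

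$$\liminf_{N\to\infty}\ \inf_{\tilde f}\ \sup_{f\in\mathcal H_+,\ f\le\rho}\mathbb P_f\big(|\tilde f-f(x)|>r\big)>0,$$

*where $\tilde f$ ranges over all measurable functions of $X_1,\dots,X_N$.*

*Proof.* Let $F$ have density

$$g(y)=a2^{a-1}\min(y,1-y)^{a-1}\qquad(0<y<1),$$

with $g=0$ elsewhere. This law has bounded support, $F(y)=2^{a-1}y^a$ on $[0,\frac12]$, and $F$ is Hölder continuous of order $\min(a,1)$. So Assumptions 2–4 hold.

*One step.* Let $A(t)=\int\sqrt{g(y)g(y-t)}\,dy$, so that $A(0)=1$ and

$$2(1-A(t))=\int\Big(\sqrt{g(y)}-\sqrt{g(y-t)}\Big)^2dy .$$

Let $0<t\le\frac14$. Outside $(2t,1-2t)$ the integrand is at most $g(y)+g(y-t)$, which contributes $O(t^a)$. Inside that interval, bounding the derivative of $\sqrt g$ on $[y-t,y]$ shows that the integrand is $O\big(t^2\min(y,1-y)^{a-3}\big)$. Since $a<2$, this also contributes $O(t^a)$. Hence there is a constant $C_0$ with

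$$A(t)\ge1-C_0t^a\qquad(0\le t\le\tfrac14).\tag{7}$$

*Two hypotheses.* Fix a smooth function $\phi:\mathbb R\to[0,1]$, supported in $[-1,1]$, with $\phi(0)=1$. Put

$$f_0=0,\qquad f_1(y)=3r\,\phi\Big(\frac{y-x}{Kh}\Big).$$

The Hölder constant of $f_1^{(\ell)}$ is at most $3K^{-\beta}$ times that of $\phi^{(\ell)}$, so $f_1\in\mathcal H_+$ for a large fixed $K$. For large $N$ we have $f_1\le\min(\rho,\frac12)$. The law $\mu$ of $X_0$ under $f_1$ is then supported in $[0,2]$.

The densities of $(X_1,\dots,X_N)$ under $f_0$ and $f_1$ are

$$\pi_0(z)=\prod_{k=1}^Ng(z_k),\qquad\pi_1(z)=\int\prod_{k=1}^Ng\big(z_k-f_1(k/N)z_{k-1}\big)\,\mu(dz_0).$$

By concavity of the square root,

$$\int\sqrt{\pi_0\pi_1}\ge\int\!\!\int_{(0,1)^N}\prod_{k=1}^N\sqrt{g(z_k)\,g\big(z_k-f_1(k/N)z_{k-1}\big)}\;dz\,\mu(dz_0).$$

Integrate out $z_N,z_{N-1},\dots,z_1$ in turn, bounding the result from below at each step. The integral over $z_k$ equals $A(t)$ with $t=f_1(k/N)z_{k-1}\in[0,6r]$, and $f_1(k/N)=0$ for all but at most $2KNh+1$ indices $k$. By (7) and $Nhr^a=1$, for large $N$,

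$$\int\sqrt{\pi_0\pi_1}\ge\big(1-C_0(6r)^a\big)^{2KNh+1}\longrightarrow e^{-2KC_06^a}>0.\tag{8}$$

*Conclusion.* Given $\tilde f$, let $E=\{|\tilde f|>r\}$. On $E^c$ we have $|\tilde f-f_1(x)|\ge2r$. So the error probabilities under $f_0$ and $f_1$ sum to at least

$$\mathbb P_{f_0}(E)+\mathbb P_{f_1}(E^c)\ge\int\min(\pi_0,\pi_1)\ge\frac12\Big(\int\sqrt{\pi_0\pi_1}\Big)^2 .$$

The last step is the Cauchy–Schwarz inequality, using $\pi_0\pi_1=\min(\pi_0,\pi_1)\max(\pi_0,\pi_1)$ and $\int\max(\pi_0,\pi_1)\le2$. Now (8) proves the theorem. ∎
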